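\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}
\title{The exact spectrum of an operator from its semiclassical expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\wh H$ be an operator on $L^2(\rr^N)$ whose Weyl symbol is a real trigonometric polynomial. We prove that the semiclassical expansion of its density of states in one energy interval determines the exact density of states, and hence the spectrum, at all energies and for every $\hbar>0$. For doubly periodic symbols with $N=1$, the Bohr--Sommerfeld series of one well determines the whole Hofstadter butterfly. If the symbol is also even, the perturbation series converge $p$--adically to exact eigenvalues.
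\end{abstract}

\section{Introduction.}

Semiclassical calculations describe a spectrum modulo $O(\hbar^\infty)$, and only at the energies where they are carried out. Our aim is to show that, for a large class of operators, they nevertheless determine the entire spectrum exactly. Consider a real trigonometric polynomial
\[
H(z)=\sum_{k\in F}c_k\,e^{ik\cdot z},\qquad z=(x,\xi)\in T^*\rr^N ,
\]
where the set of frequencies $F\subset\rr^{2N}$ is finite and otherwise arbitrary. Let $\wh H$ be its Weyl quantization. Let $\mu_\hbar$ be the density of states of $\wh H$, a probability measure whose support is the spectrum (see \S\ref{sec:dos}). This class contains Harper's operator, whose spectra form the Hofstadter butterfly. It also describes all one--band magnetic lattice hamiltonians of finite range in a constant field, and discrete quasi--periodic Schr\"odinger operators with trigonometric polynomial potentials.

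\begin{thm}\label{thm:main}
Let $H$ and $H'$ be real trigonometric polynomials, with $H$ not constant. Let $I$ be an open interval that meets the range of $H$. Suppose that, as $\hbar\to0$ along some sequence,
\begin{equation}\label{eq:hyp}
\int f\,d\mu_\hbar-\int f\,d\mu'_\hbar=O(\hbar^\infty)\qquad\text{for all } f\in C_c^\infty(I).
\end{equation}
Then
\begin{equation}\label{eq:concl}
\mu_\hbar=\mu'_\hbar\quad\text{and}\quad \operatorname{Spec}\wh H=\operatorname{Spec}\wh{H'}\qquad\text{for every }\hbar>0 .
\end{equation}
Moreover, there is an integer $J$, depending only on the two sets of frequencies, such that $O(\hbar^\infty)$ may be replaced by $o(\hbar^J)$.
\end{thm}

There is no assumption of integrability, genericity or nondegeneracy, and $I$ may be as short as we like. The conclusion covers exponentially small band widths, wells whose energies lie outside $I$, and values of $\hbar$ that are not small.

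The expansions in \eqref{eq:hyp} are computed by Gracia-Saz's formula for the symbol of a function of an operator \cite{GS}. The same formula makes explicit the Bohr--Sommerfeld rules to all orders \cite{CdV,CGLRR}. For smooth symbols these expansions lose information: Guillemin and Hezari \cite{GH} and West \cite{W} found potentials whose spectra are different but agree modulo $O(\hbar^\infty)$.

The positive results we know are of two kinds. One reconstructs an analytic potential from a nondegenerate well, under symmetry or genericity conditions \cite{GU,Hez}. The other resums the WKB series of a one--dimensional Schr\"odinger operator \cite{V,DDP}. For Harper's operator, the terms beyond all orders have been studied by instanton calculations and numerics \cite{DGHS}, and a complete trans--series has been proposed for $2\pi/\hbar\in\zz$ \cite{GX}. Our proof neither reconstructs the symbol nor resums a divergent series. It uses:
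\begin{itemize}
\item The symbol of $f(\wh H)$, which expresses every term of the expansion through periods of the complex energy surface.
\item Two classical theorems on monodromy. With them we construct one combination of analytic continuations in the energy that turns local data into global data at all orders in $\hbar$ simultaneously.
\item The fact that the moments of $\mu_\hbar$ are entire functions of $\hbar$.
\end{itemize}

We prove three further results.
\begin{enumerate}
\item \emph{Periodic Schr\"odinger operators.} For a trigonometric polynomial potential, the bottom of the semiclassical spectrum determines the exact density of states (Theorem \ref{thm:schr}).
\item \emph{An exact formula for eigenvalues.} Let $N=1$, and let $H$ be even and $2\pi$--periodic with a nondegenerate minimum at $0$. The perturbation series $E_n$ of the levels in this well have integral coefficients when written in powers of $q-1$, where $q=e^{-i\hbar/2}$. When $q$ is a root of unity $\zeta$ of odd order $M$, the operator induces an $M\times M$ matrix $H_\zeta$. For all but finitely many primes $p$, and $M$ any power of $p$, the series converge $p$--adically at $\zeta$ and
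\begin{equation}\label{eq:padic}
\det(E-H_\zeta)=\prod_{n=0}^{M-1}\big(E-E_n(\zeta)\big)
\end{equation}
(Theorem \ref{thm:padic}). For Harper's operator this holds for every odd prime.
\item \emph{Bohr--Sommerfeld rules.} For $N=1$ and doubly periodic symbols, the Bohr--Sommerfeld series of a single family of closed orbits determines the spectrum for every $\hbar$ (Theorem \ref{thm:BS}).
\end{enumerate}

Several ideas come from elsewhere. Gieseker, Kn\"orrer and Trubowitz \cite{GKT} studied a density of states as a period, through its monodromy. Duistermaat and van der Kallen \cite{DvdK} continued analytically the generating function of the constant terms of the powers of a Laurent polynomial. The irreducibility in Lemma \ref{lem:irr} is stated in \cite[Remark 3.4]{CCGGK}, and maximally unipotent monodromy is familiar for reflexive polytopes \cite{GKS}. We prove both properties in the generality we need.

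The closest relatives of \eqref{eq:padic} that we know are the formulas of Kontsevich and Odesskii \cite{KO1,KO2} for determinants of formally deformed operators, modulo $p$ and at roots of unity. Summing a series in $q-1$ at roots of unity of order $p^s$ is an idea from quantum topology \cite{Roz,Hab}.

Section \ref{sec:bac} collects the background and \S\ref{sec:per} sets up notation for periods. Theorem \ref{thm:main} is proved in \S\ref{sec:main}. Sections \ref{sec:gen}, \ref{sec:even} and \ref{sec:BS} treat the three items above. The appendices contain a volume estimate and an example.

\section{Background.}\label{sec:bac}

\subsection{Weyl quantization and the density of states.}\label{sec:dos}

The symbol $e^{ik\cdot z}$ is quantized by a unitary operator $W_k$, and
\begin{equation}\label{eq:weyl}
W_kW_l=e^{-i\hbar\,k\wedge l/2}\,W_{k+l},\qquad k\wedge l:=k_x\cdot l_\xi-k_\xi\cdot l_x .
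\end{equation}
Let $\phi_z$ be the gaussian coherent state centered at $z$. Then $\langle\phi_z,W_k\phi_z\rangle=e^{ik\cdot z-\hbar|k|^2/4}$. For $A$ in the $C^*$--algebra generated by the $W_k$, the function $\langle\phi_z,A\phi_z\rangle$ is therefore almost periodic. Call its mean value $\tau(A)$. Thus $\tau(W_0)=1$ and $\tau(W_k)=0$ for $k\ne0$. The \emph{density of states} is defined by
\[
\int f\,d\mu_\hbar=\tau\big(f(\wh H)\big).
\]
A non--negative almost periodic function with mean zero vanishes, and the $\phi_z$ span a dense subspace. Hence $\tau$ is faithful, and the support of $\mu_\hbar$ is the spectrum of $\wh H$. By \eqref{eq:weyl},
\begin{equation}\label{eq:mom}
\int E^r d\mu_\hbar=\sum_{k_1+\dots+k_r=0}c_{k_1}\cdots c_{k_r}\exp\Big(-\frac{i\hbar}2\sum_{a<b}k_a\wedge k_b\Big).
\end{equation}
This is an entire function of $\hbar$.

\subsection{The symbol of $f(\wh H)$.}

For $f\in C_c^\infty(\rr)$ the symbol of $f(\wh H)$ has the asymptotic expansion
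\begin{equation}\label{eq:GS}
\sum_{j\ge0}\hbar^j\sum_l P_{j,l}\,f^{(l)}(H),\qquad
P_{j,l}=\Big(\frac i2\Big)^j\frac1{l!}\sum_\Gamma\frac{c_\Gamma}{S_\Gamma}\lambda_\Gamma(H).
\end{equation}
Here $\Gamma$ runs over the graphs with $j$ edges and $l$ vertices, none isolated. The factor $c_\Gamma/S_\Gamma$ is a rational number, and $\lambda_\Gamma(H)$ is a polynomial in the derivatives of $H$ \cite{GS}. Truncating after $\hbar^j$ leaves an error $O(\hbar^{j+1})$ in operator norm \cite{HR}, \cite[Ch.~8]{DS}.

We need three features of this formula: the leading term is $f(H)$, the sum over $l$ is finite for each $j$, and the $P_{j,l}$ are polynomials in the derivatives of $H$.

\subsection{Monodromy theorems.}\label{sec:mon}

Consider an algebraic family of smooth varieties over $\cc\setminus\Sigma$. The set $\Sigma$ is finite, and we take it large enough that the family is topologically locally trivial. Let $T$ be the monodromy along a large circle. We use the following results.
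\begin{itemize}
\item[(M1)] The Gauss--Manin connection has regular singularities. For some $m\geq1$ we have $(T^m-1)^{i+1}=0$ on the $i$--th cohomology of the fiber. The fibers need not be compact \cite[\S14]{Katz}.
\item[(M2)] If the family is projective, its primitive cohomology with complex coefficients is a direct sum of complex subvariations of Hodge structure, each irreducible as a local system \cite[Prop.~1.13]{Del}.
\end{itemize}

\section{Periods.}\label{sec:per}

Let $X=(\cc^*)^d$ with $d\ge1$, let $\TT\subset X$ be the compact torus, and put
\[
\omega=\frac1{(2\pi i)^d}\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d}.
\]
The constant term of a Laurent polynomial $P$ is $[P]=\int_\TT P\,\omega$.

\begin{defin}
A Laurent polynomial $h$ is \emph{admissible} if $0$ is an interior point of its Newton polytope.
\end{defin}

Fix such an $h$, and write $X_E=h^{-1}(E)$. Choose a smooth projective compactification $\bar X$ on which $h$ extends to a morphism $\bar h:\bar X\to\mathbb P^1$. Choose a finite set $\Sigma\subset\cc$ outside which $\bar h$ is a submersion and $h$ is a locally trivial fibration. When we deal with two polynomials we use one set $\Sigma$ for both.

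\begin{defin}
A \emph{cycle} $\gamma$ is a flat section of $H_{d-1}(X_E;\cc)$ over a disc in $\cc\setminus\Sigma$. For a Laurent polynomial $P$, and for a finite sequence $\bP=(P_0,P_1,\dots)$ of Laurent polynomials, the \emph{periods} are
\[
\Pi_\gamma(P)(E)=\int_{\gamma(E)}\frac{P\,\omega}{dh},\qquad
\Pi_\gamma(\bP)=\sum_l\Big(-\frac d{dE}\Big)^l\,\Pi_\gamma(P_l).
\]
The \emph{moments} of $\bP$ are
\[
\langle\bP\rangle_r=\sum_{l\le r}\frac{r!}{(r-l)!}\,\big[P_l\,h^{r-l}\big],\qquad r=0,1,2,\dots
\]
\end{defin}

The form $\eta/dh$ on $X_E$ is defined by $\eta=dh\wedge(\eta/dh)$. Periods are holomorphic in $E$. Analytic continuation along a loop $g$ takes $\Pi_\gamma(\bP)$ to $\Pi_{g\gamma}(\bP)$. We extend this action linearly to the group algebra of $\pi_1(\cc\setminus\Sigma)$. We fix a path from our disc to a neighborhood of $\infty$, so that $T$ becomes one of these loops.

If $h$ is real on $\TT$, then $\bP$ also defines a compactly supported distribution on $\rr$:
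\begin{equation}\label{eq:u}
\langle u(\bP),f\rangle=\sum_l\int_\TT P_l\,f^{(l)}(h)\,\omega .
\end{equation}
Its moments are the numbers $\langle\bP\rangle_r$. On an interval disjoint from $\Sigma$, integration over the fibers of $h$ gives
\begin{equation}\label{eq:real}
u(\bP)=\Pi_\gamma(\bP),\qquad \gamma(E)=X_E\cap\TT ,
\end{equation}
where $\gamma$ is oriented by $\omega/dh$. We write $u(1)$ for the case $\bP=(1,0,\dots)$. It is the image of Haar measure under $h$.

\section{Main results and proofs.}\label{sec:main}

We first show that periods over a cycle invariant under $T$ determine the moments. We then use a logarithmic term in the classical period to produce such a cycle from any cycle whose classical period is not zero.

\subsection{Cycles that are invariant at infinity.}

The symbol $\oint$ denotes integration over a large circle.

\begin{lem}\label{lem:inv}
If $T\delta=\delta$, then for all $\bP$ and all $r\ge0$,
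\[
\oint E^r\,\Pi_\delta(\bP)\,dE=c(\delta)\,\langle\bP\rangle_r,\qquad\text{where } c(\delta):=\oint\Pi_\delta(1)\,dE .
\]
\end{lem}

\begin{proof}
For an algebraic $(d-1)$--form $\beta$ on $X$ we have $\int_\delta d\beta/dh=\frac d{dE}\int_\delta\beta$. The function $\int_\delta\beta$ is single--valued near $\infty$. Hence $\oint\Pi_\delta(P)\,dE=0$ whenever $P\omega$ is exact. The form $w^k\omega$ is exact for every $k\ne0$, so
\[
\oint\Pi_\delta(P)\,dE=c(\delta)\,[P].
\]
Now integrate by parts and use $E\,\Pi_\delta(P)=\Pi_\delta(hP)$.
\end{proof}

\subsection{The classical periods.}

Let $v(\rho)$ be the volume of $\{w\in X:|h(w)|\le\rho\}$ for the Haar measure $|\omega|^2$ of $X$. Lemma \ref{lem:vol} in Appendix \ref{app:vol} shows that
\begin{equation}\label{eq:vol}
C^{-1}(\log\rho)^d\le v(\rho)\le C(\log\rho)^d\qquad\text{for large }\rho .
\end{equation}
In particular, the rational form $\omega$ is locally square integrable on $\bar h^{-1}(\cc)$, so it has no poles there. For $E\notin\Sigma$, it follows that $\sigma(E):=\omega/d\bar h$ is a holomorphic form of top degree on the compact fiber.

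Thus $\sigma$ is an algebraic section of $F^{d-1}\cH$, where $\cH$ is the primitive cohomology of the compact fibers in degree $d-1$. Let $(\,,)$ be the flat hermitian form on $\cH$ given by the polarization. We normalize it to be the $L^2$ product on $F^{d-1}\cH$. For a section $s$ of $F^{d-1}\cH$, Fubini's theorem gives
\begin{equation}\label{eq:fub}
\int_{|h|\le\rho}|dh\wedge s|^2=\text{const}\cdot\int_{|E|\le\rho}(s,s)\;d\,\text{area}(E).
\end{equation}

Let $\cS$ be the space of germs $\ell(\sigma(E))$, where $\ell$ is a flat linear form on $\cH$. It contains $\Pi_\gamma(1)$ for every cycle $\gamma$. By (M1), each element of $\cS$ has a convergent expansion near $\infty$
\begin{equation}\label{eq:exp}
\sum_{\alpha}\sum_{l=0}^{d-1}a_{\alpha,l}\,E^\alpha(\log E)^l ,
\end{equation}
where $\alpha\in\frac1m\zz$ is bounded above.

\begin{lem}\label{lem:irr}
The monodromy representation on $\cS$ is irreducible. Some element of $\cS$ has $a_{-1,d-1}\ne0$.
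\end{lem}

\begin{proof}
Let $\Theta$ be the projection of $\cH$ onto one of the summands in (M2). It is flat and preserves the Hodge decomposition. Its adjoint for the Hodge metric therefore equals its adjoint for $(\,,)$, which is flat. So $\trace\Theta^*\Theta$ is constant, and
\[
(\Theta\sigma,\Theta\sigma)\le C\,(\sigma,\sigma).
\]
Since $\Theta\sigma$ is a holomorphic section of $F^{d-1}\cH$, we can write $dh\wedge\Theta\sigma=\varphi\,\omega$ with $\varphi$ holomorphic on $X\setminus h^{-1}(\Sigma)$. By \eqref{eq:fub},
\[
\int_{|h|\le\rho}|\varphi|^2|\omega|^2\le C\,v(\rho).
\]
Thus $\varphi$ is locally square integrable, and it extends holomorphically to $X$.

Write $\varphi=\sum\varphi_kw^k$ and $w=e^{t+i\theta}$. On the set $|t|\le b$ we have $|h|\le Ce^{Cb}$. Parseval's identity and \eqref{eq:vol} give
\[
|\varphi_k|^2\int_{|t|\le b}e^{2k\cdot t}\,dt=O(b^d)\qquad(b\to\infty).
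\]
Hence $\varphi_k=0$ for $k\ne0$, and $\Theta\sigma$ is a constant multiple of $\sigma$. As $\Theta^2=\Theta$, the constant is $0$ or $1$. So $\sigma$ lies in a single irreducible summand. The space $\cS$ is a non--zero quotient of the dual of that summand, and it is irreducible.

For the second statement, write $\sigma$ in a flat frame near $\infty$. One turn around $\infty$ multiplies it by a matrix $T_0\,e^{2\pi iL}$, where $T_0$ has finite order, $L$ is nilpotent, and the two commute. Both factors preserve $(\,,)$, so $L$ is self--adjoint for this form. By regularity,
\[
\sigma(E)=\sum_\alpha E^\alpha e^{L\log E}s_\alpha,\qquad T_0s_\alpha=e^{2\pi i\alpha}s_\alpha .
\]
Therefore
\[
(\sigma,\sigma)=\sum_{\alpha,\beta}E^\alpha\,\overline{E^\beta}\,\big(e^{2L\log|E|}s_\alpha,s_\beta\big).
\]
The terms with $\alpha-\beta\notin\zz$ vanish, because distinct eigenspaces of $T_0$ are orthogonal. The other terms with $\alpha\ne\beta$ have mean zero on circles. So \eqref{eq:fub} gives
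\[
v'(\rho)=\text{const}\cdot\sum_\alpha\rho^{2\alpha+1}\,p_\alpha(\log\rho),\qquad p_\alpha(y):=(e^{2Ly}s_\alpha,s_\alpha).
\]
The $p_\alpha$ are polynomials, and the term with the largest $\alpha$ such that $p_\alpha\ne0$ dominates. If that $\alpha$ were greater than $-1$, then $v$ would grow like a power of $\rho$. If it were smaller, $v$ would be bounded. By \eqref{eq:vol} it equals $-1$, and $p_{-1}$ has degree $d-1$. Hence $L^{d-1}s_{-1}\ne0$. Take a linear form $\ell$ that does not vanish on this vector.
\end{proof}

\subsection{From periods to moments.}

\begin{thm}\label{thm:per}
Let $h$ and $h'$ be admissible Laurent polynomials in $d$ and $d'$ variables. Let $\gamma$ and $\gamma'$ be cycles for them over the same disc, with
\[
\Pi_\gamma(1)=\Pi_{\gamma'}(1)\not\equiv0 .
\]
If $\Pi_\gamma(\bP)=\Pi_{\gamma'}(\bP')$, then $\langle\bP\rangle_r=\langle\bP'\rangle_r$ for all $r\ge0$.
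\end{thm}

\begin{proof}
Assume $d\ge d'$. By (M1) there is an $m$ such that $(T^m-1)^d$ vanishes on both $H_{d-1}(X_E)$ and $H_{d'-1}(X'_E)$, and such that \eqref{eq:exp} holds. By Lemma \ref{lem:irr}, the non--zero germ $\Pi_\gamma(1)$ generates $\cS$. So there is an element $g$ of the group algebra for which $\Pi_{g\gamma}(1)$ has $a_{-1,d-1}\ne0$. Put
\[
G=(1+T+\dots+T^{m-1})\,(T^m-1)^{d-1}\,g .
\]
Since $(T-1)G=(T^m-1)^dg$, both $G\gamma$ and $G\gamma'$ are invariant under $T$.

On an expansion \eqref{eq:exp}, the operator $T^m$ replaces $\log E$ by $\log E+2\pi im$ and fixes $E^\alpha$. Hence $(T^m-1)^{d-1}$ extracts the coefficient of $(\log E)^{d-1}$, up to a constant. The factor $1+\dots+T^{m-1}$ then removes the non--integral powers of $E$. Explicitly,
\[
\Pi_{G\gamma}(1)=m\,(d-1)!\,(2\pi im)^{d-1}\sum_{\alpha\in\zz}a_{\alpha,d-1}E^\alpha .
\]
So $c(G\gamma)\ne0$, and Lemma \ref{lem:inv} gives
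\begin{equation}\label{eq:recon}
\langle\bP\rangle_r=\frac{\oint E^r\;G\cdot\Pi_\gamma(\bP)\;dE}{\oint G\cdot\Pi_\gamma(1)\;dE}\,.
\end{equation}
The denominator is unchanged when $\gamma$ is replaced by $\gamma'$. Hence Lemma \ref{lem:inv} gives the same formula for $h'$, with the same $G$. The right hand side involves only analytic continuations of two germs, and these germs are the same for $h$ and $h'$.
\end{proof}

\begin{cor}\label{cor:dist}
Let $h$ and $h'$ be admissible and real on their compact tori. Let $I$ be an open interval that meets $h(\TT)$, and suppose $u(1)=u'(1)$ on $I$. If $u(\bP)=u'(\bP')$ on $I$, then $u(\bP)=u'(\bP')$ on $\rr$.
\end{cor}

\begin{proof}
Shrink $I$ so that it lies inside the interval $h(\TT)$ and avoids $\Sigma$. The real cycle in \eqref{eq:real} is then non--empty, so $\Pi_\gamma(1)>0$ on $I$. By Theorem \ref{thm:per}, the two distributions have the same moments. They have compact support, so they are equal.
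\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

The frequencies $k$ with $c_k\ne0$ generate a free abelian group $\Lambda$ of rank $d\ge1$. Choose a basis $\kappa_1,\dots,\kappa_d$ and put $w_a=e^{i\kappa_a\cdot z}$. Then $H=h(w)$ for a Laurent polynomial $h$ that is real on $\TT$. Its exponents generate $\zz^d$ and form a set symmetric about $0$, so $h$ is admissible.

The $P_{j,l}$ in \eqref{eq:GS} are also Laurent polynomials in $w$. Put $\bP_j=(P_{j,l})_l$. A smooth function of $w\in\TT$ has an absolutely convergent Fourier series, so $\tau$ of its quantization is its integral over $\TT$. Thus \eqref{eq:GS} gives
\begin{equation}\label{eq:dos}
\int f\,d\mu_\hbar\sim\sum_j\hbar^j\,\langle u(\bP_j),f\rangle,\qquad u(\bP_0)=u(1).
\end{equation}
The leading order of \eqref{eq:hyp} shows that $H'$ is not constant, because $u(1)$ has positive mass in $I$ and no atoms. So the same construction applies to $H'$.

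Suppose the difference in \eqref{eq:hyp} is $o(\hbar^J)$ for some $J\geq 0$. Then $u(\bP_j)=u'(\bP'_j)$ on $I$ for $j\le J$. By Corollary \ref{cor:dist}, these equalities hold on $\rr$. The operators are bounded uniformly in $\hbar$, so in \eqref{eq:dos} we may take $f(E)=E^r$ on an interval containing all the spectra. We conclude that the Taylor coefficients
\[
D_{r,j}:=\text{coefficient of $\hbar^j$ in }\int E^rd\mu_\hbar-\int E^rd\mu'_\hbar
\]
vanish for all $r$ and all $j\le J$.

For fixed sets of frequencies, \eqref{eq:mom} shows that each $D_{r,j}$ is a polynomial in the finitely many variables $c_k$, $c'_k$. By Hilbert's basis theorem, finitely many of the $D_{r,j}$ generate the ideal generated by all of them. Choose $J$ at least as large as every $j$ that occurs among these generators. Then our hypothesis forces all $D_{r,j}$ to vanish.

The moments are entire in $\hbar$, so they agree for every $\hbar$. The measures have compact support, and \eqref{eq:concl} follows. \qed

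\medskip
\noindent\textbf{Note.} The proof gives no explicit value of $J$. The symbol itself is not determined, since affine symplectic changes of variables preserve $\mu_\hbar$. The theorem fails for smooth periodic symbols, which can be modified away from $H^{-1}(I)$. We make no claim about general analytic symbols.

\section{Generalizations.}\label{sec:gen}

\subsection{Other quantizations.}

Let the coefficients $c_k(\hbar)$ be real analytic functions of $\hbar\in\rr$. This includes anti--Wick quantization, which multiplies $c_k$ by $e^{-\hbar|k|^2/4}$. Assume that the principal symbol $H_0$ is not constant and that $I$ meets its range. Then \eqref{eq:hyp} still implies \eqref{eq:concl}.

Indeed, expanding \eqref{eq:GS} in $\hbar$ gives terms $P\,f^{(l)}(H_0)$, with $P$ a trigonometric polynomial. Only the frequencies of $P$ that lie in the group $\Lambda$ of $H_0$ contribute to the mean value. So \eqref{eq:dos} keeps its form. The moments are still analytic in $\hbar$, and the argument applies with all $j$ at once.

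If the frequencies lie in $\zz^{2N}$ and $\hbar=2\pi/M$, we can also quantize on the torus. This gives a matrix $H_M$ of size $M^N$, which is a Floquet fiber of $\wh H$. The trace of $W_k$ in this representation vanishes unless $k\in M\zz^{2N}$. Hence $M^{-N}\trace f(H_M)$ has the expansion \eqref{eq:dos}. In particular, \eqref{eq:hyp} holds whenever the eigenvalues of $H_M$ and $H'_M$ in $I$, counted with multiplicity, agree modulo $O(M^{-\infty})$.

\subsection{Periodic Schr\"odinger operators.}

For a periodic potential $V$ on $\rr^N$, define $\int f\,d\nu_\hbar$ as $(2\pi\hbar)^N$ times the trace per unit volume of $f(-\hbar^2\Delta+V)$.

\begin{thm}\label{thm:schr}
Let $V$ and $V'$ be real periodic trigonometric polynomials on $\rr^N$, with $V$ not constant, and let $E_*>\min V$. Suppose that $\int f\,d\nu_\hbar-\int f\,d\nu'_\hbar=O(\hbar^\infty)$ for all $f\in C_c^\infty(-\infty,E_*)$. Then $\nu_\hbar=\nu'_\hbar$ for every $\hbar>0$.
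\end{thm}

\begin{proof}
Formula \eqref{eq:GS} applies to $H=|\xi|^2+V$, both for $f\in C_c^\infty$ and for $f(E)=e^{-tE}$ with $t>0$ \cite{HR}. It gives $\nu_\hbar\sim\sum\hbar^j\nu_j$, where
\[
\langle\nu_j,f\rangle=\sum_l\mean_x\int P_{j,l}(x,\xi)\,f^{(l)}\big(|\xi|^2+V(x)\big)\,d\xi .
\]
The $P_{j,l}$ are polynomials in $\xi$. Gaussian integration gives
\[
\langle\nu_j,e^{-tE}\rangle=t^{-N/2-K_j}\sum_{l\ge0}(-t)^l\mean\big(A_{j,l}\,e^{-tV}\big).
\]
The sum is finite and the $A_{j,l}$ are trigonometric polynomials with frequencies in the group generated by those of $V$. The integer $K_j\ge0$ can be taken the same for $V$ and $V'$, with $K_0=0$.

Convolve $\nu_j$ with the distribution on $[0,\infty)$ whose Laplace transform is $t^{N/2+K_j}$. The result is the distribution \eqref{eq:u} associated with $V$ and $(A_{j,l})_l$. For $j=0$ it is $\pi^{N/2}u(1)$. This convolution preserves equality on $(-\infty,E_*)$. As before, $V'$ cannot be constant, and Corollary \ref{cor:dist} applies. We obtain
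\begin{equation}\label{eq:heat}
\langle\nu_j,e^{-tE}\rangle=\langle\nu'_j,e^{-tE}\rangle\qquad\text{for all $j$ and all }t>0 .
\end{equation}

Write $V=\sum c_ke^{ik\cdot x}$. The Feynman--Kac formula, expanded in powers of $V$, reads
\[
\int e^{-tE}d\nu_\hbar=\Big(\frac\pi t\Big)^{N/2}\sum_{r\ge0}\frac{(-t)^r}{r!}\,\Phi_r(t\hbar^2),
\]
where
\[
\Phi_r(y)=\sum_{k_1+\dots+k_r=0}c_{k_1}\cdots c_{k_r}\int_{[0,1]^r}\exp\Big(-y\sum_{a,b}k_a\cdot k_b\,\big(\min(s_a,s_b)-s_as_b\big)\Big)\,ds .
\]
Each $\Phi_r$ is entire. The sum in the exponent is a variance, so it is non--negative. Hence $|\Phi_r^{(j)}(y)|\le C^r(Cr^2)^j$ for $y\ge0$, and we may expand in $\hbar$ term by term.

By \eqref{eq:heat}, the series $\sum_r(-t)^r\Phi_r^{(j)}(0)/r!$ is the same for $V$ and $V'$, for every $j$ and $t$. So the functions $\Phi_r$ are the same. Then $\nu_\hbar$ and $\nu'_\hbar$ have the same Laplace transform.
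\end{proof}

\section{The case of an even symbol in one dimension.}\label{sec:even}

Formula \eqref{eq:recon} requires analytic continuation. For a smaller class of symbols, exact eigenvalues can be obtained by summing the perturbation series itself. This section is independent of \S\ref{sec:main}.

\subsection{The exact formula.}

Let $N=1$ and $F\subset\zz^2$, and let $c_k=c_{-k}$ be real. Suppose that $0$ is a nondegenerate local minimum of $H$, with quadratic part
\[
Q=\alpha x^2+2\beta x\xi+\alpha'\xi^2,\qquad \Omega:=2\sqrt{\alpha\alpha'-\beta^2}.
\]
Let $E_n=H(0)+\Omega(n+\frac12)\hbar+\cdots$ be the Rayleigh--Schr\"odinger series of the $n$--th level in this well. Put
\[
q=e^{-i\hbar/2},\qquad \eps=q-1,\qquad R=\zz\big[\tfrac12,\,i,\,c_k,\,\alpha^{-1},\,\Omega^{\pm1}\big]\subset\cc .
\]
We regard $E_n$ as a power series in $\eps$ by substituting $\hbar=2i\log(1+\eps)$.

Let $\zeta$ be a root of unity of odd order $M$. Restricting $W_k$ to $M$--periodic functions on the lattice $\hbar\zz$, at $q=\zeta$, gives
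\begin{equation}\label{eq:rep}
(W_k\phi)(y)=\zeta^{-k_1(2y+k_2)}\,\phi(y+k_2),\qquad y\in\zz/M .
\end{equation}
Let $H_\zeta$ be the matrix $\sum c_kW_k$ in this representation.

Let $\cO$ be the ring of integers of $\cc_p$. Since $R$ is finitely generated, Noether normalization shows that it embeds in $\cO$ for all but finitely many $p$.

\begin{thm}\label{thm:padic}
Every $E_n$ lies in $R[[\eps]]$. Fix a ring homomorphism $R\to\cO$, and let $\zeta\in\cO$ have order $M=p^s$ with $s\ge1$. Then $E_n$ converges at $\eps=\zeta-1$. Its sums satisfy $E_n(\zeta)=E_{n'}(\zeta)$ if and only if $n\equiv n'\pmod M$, and \eqref{eq:padic} holds.
\end{thm}

Note that $p$ is odd, since $\frac12\in R$. The proof is an integral version of the factorization method \cite{IH}.

\subsection{Factorization.}

We work in $\cc[[x,\xi,\hbar]]$. In this subsection and the next, all products of symbols are Moyal products. Give $x$ and $\xi$ degree $1$, and $\hbar$ degree $2$. The Moyal product respects this grading. We write $O_m$ for terms of degree at least $m$.

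Let $U_1=e^{ix}$ and $U_2=e^{i\xi}$, so that $U_1U_2=q^2U_2U_1$. The monomial
\begin{equation}\label{eq:monomial}
\eps^l\,(U_1-1)^{r_1}\,(U_2-1)^{r_2}
\end{equation}
has leading term $\hbar^lx^{r_1}\xi^{r_2}$, up to a unit of $R$. Hence every formal symbol has a unique expansion in these monomials. Let $\cA$ be the set of symbols whose expansion has coefficients in $R$.

The commutation relation shows that $\cA$ is a closed subalgebra. It contains $q^{-1}$, $U_1^{-1}$ and $U_2^{-1}$. So it contains $H$, and it is stable under the parity $z\mapsto-z$. The leading terms of elements of $\cA$ are exactly the homogeneous elements of the $R$--algebra generated by $x$, $\xi$ and $\hbar$. Since $2$ is a unit, such an element of odd degree is the leading term of an odd element of $\cA$.

Put $\lambda=(\beta+i\Omega/2)/\alpha$, $a=x+\lambda\xi$ and $b=\alpha(x+\bar\lambda\xi)$. Then
\[
ab-ba=\Omega\hbar,\qquad Q=ba+\Omega\hbar/2 .
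\]
Also $Ra+Rb=Rx+R\xi$, because $\Omega$ is a unit.

\begin{lem}\label{lem:fact}
Let $K\in\cA$ be even, with $K=g+ba+O_3$ and $g\in R[[\eps]]$. Then $K=E+BA$, where $E\in g+\eps^2R[[\eps]]$, and $A=a+O_2$ and $B=b+O_2$ are odd elements of $\cA$.
\end{lem}

\begin{proof}
Start with $E=g$ and any odd $A,B\in\cA$ with leading terms $a,b$. Suppose the error $K-E-BA$ has a leading term of degree $m\ge3$. The error is even, so $m$ is even.

The leading term is an $R$--linear combination of products $\hbar^lb^{r_1}a^{r_2}$. So it can be written as $b\,y+y'a+c\,\hbar^{m/2}$, with $c\in R$ and $y,y'$ homogeneous of degree $m-1$ over $R$. Add to $A$ and $B$ odd elements with leading terms $y$ and $y'$. Add $c\,(2i\eps)^{m/2}$ to $E$. Since $2(m-1)>m$, the new error is $O_{m+1}$. The process converges in $\cA$.
\end{proof}

Starting from $K_0=H$, define inductively
\begin{equation}\label{eq:chain}
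K_n=E_n+B_nA_n,\qquad K_{n+1}:=E_n+A_nB_n .
\end{equation}
The lemma applies at each step, because $A_nB_n=2i\Omega\eps+ba+O_3$. We obtain
\begin{equation}\label{eq:lead}
E_n=H(0)+(2n+1)\,i\Omega\,\eps+O(\eps^2)\ \in R[[\eps]].
\end{equation}

Let us check that these are the Rayleigh--Schr\"odinger series. After the scaling $x\mapsto\sqrt\hbar\,x$, formal symbols act on Laurent series in $\sqrt\hbar$ whose coefficients are polynomials times the gaussian $\phi$ killed by $a$. The operator $a$ acts on the polynomial factor as a multiple of the derivative, so it is surjective. We can therefore solve $A_n\phi_n=0$ with $\phi_n=\phi+O(\sqrt\hbar)$.

Then $K_n\phi_n=E_n\phi_n$. By \eqref{eq:chain} we have $K_jB_j=B_jK_{j+1}$. So $B_0\cdots B_{n-1}\phi_n$ is a formal eigenfunction of $H$ with eigenvalue $E_n$. Its leading term is $b^n\phi$, the $n$--th eigenfunction of $Q$. This proves the first statement of Theorem \ref{thm:padic}. Convergence follows from $|\zeta-1|_p<1$.

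\subsection{Specialization to a root of unity.}

Send $q$ to $\zeta$, and send $U_1,U_2$ to the matrices $W_{(1,0)},W_{(0,1)}$ in \eqref{eq:rep}. These matrices satisfy $(W-1)^M\equiv W^M-1=0\pmod p$. So the images of the monomials \eqref{eq:monomial} tend to zero as their degree grows, and we get a continuous map
\[
\operatorname{sp}:\cA\longrightarrow\operatorname{Mat}_M(\cO).
\]
The matrices satisfy the same commutation relation as $U_1,U_2$. Hence $\operatorname{sp}$ is multiplicative on the dense subalgebra generated by $q^{\pm1},U_1,U_2$, and so on all of $\cA$. It takes $H$ to $H_\zeta$. It takes parity to conjugation by the reflection $y\mapsto-y$.

The matrix $\operatorname{sp}(A_n)$ maps even functions on $\zz/M$ to odd ones. These spaces have dimensions $(M+1)/2$ and $(M-1)/2$, so the matrix has a kernel. Thus $E_n(\zeta)$ is an eigenvalue of $\operatorname{sp}(K_n)$. The products of two square matrices in either order have the same characteristic polynomial. By \eqref{eq:chain}, all the $\operatorname{sp}(K_n)$ therefore have the same eigenvalues. We have shown:
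\begin{equation}\label{eq:eig}
E_n(\zeta)\text{ is an eigenvalue of }H_\zeta\text{ for every }n\ge0 .
\end{equation}

It remains to decide when two of these numbers coincide. We argue by induction on $s$, assuming the theorem for roots of unity of orders $p,\dots,p^{s-1}$. For $s=1$ this assumption is empty.

Suppose $n\not\equiv n'\pmod M$, and let $p^j$, with $j<s$, be the exact power of $p$ dividing $n-n'$. Put $D=(E_n-E_{n'})/\eps\in\cO[[\eps]]$. By \eqref{eq:lead},
\[
|D(0)|_p=|p^j|_p .
\]
If $D$ vanishes at distinct points $\eps_1,\dots,\eps_r$ of the open unit disc, then it is divisible by $\prod(\eps-\eps_i)$ in $\cO[[\eps]]$. Consequently $|D(0)|_p\le\prod|\eps_i|_p$.

By the inductive hypothesis, $D$ vanishes at $\eta-1$ for every $\eta\ne1$ with $\eta^{p^j}=1$. The product of the numbers $1-\eta$ is $p^j$. So $D$ has no other zero in the open unit disc. In particular $E_n(\zeta)\ne E_{n'}(\zeta)$.

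Hence $E_0(\zeta),\dots,E_{M-1}(\zeta)$ are distinct. By \eqref{eq:eig} they are all the eigenvalues of $H_\zeta$, which proves \eqref{eq:padic}. Any other $E_n(\zeta)$ equals one of them, necessarily the one whose index is congruent to $n$. This completes the induction and the proof of Theorem \ref{thm:padic}. \qed

\section{Application: Bohr--Sommerfeld rules.}\label{sec:BS}

Let $N=1$, and let $H$ be a real trigonometric polynomial that is periodic with respect to some lattice of rank two in $T^*\rr$. Let $\gamma_E$, for $E$ in an interval $I$, be a continuous family of regular closed orbits of $H$ in $T^*\rr$. The Bohr--Sommerfeld rule for this family is
\[
S(E)=2\pi\hbar\,(n+\tfrac12),\qquad S=S_0+\hbar^2S_2+\hbar^4S_4+\cdots,\qquad S_0=\int_{\gamma_E}\xi\,dx .
\]
With $t$ the time along the orbit, the formula of \cite{CdV} and \cite[\S7]{GS} gives
\begin{equation}\label{eq:S}
\frac{dS_j}{dE}=\sum_l\Big(-\frac d{dE}\Big)^l\int_{\gamma_E}P_{j,l}\,dt .
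\end{equation}
The level sets of $H$ may have other components, which do not enter \eqref{eq:S}.

\begin{thm}\label{thm:BS}
Let $H$ and $H'$ be two such symbols. Suppose that one of the following holds.
\begin{enumerate}
\item Some family of closed orbits of $H$ and some family of closed orbits of $H'$ have the same series $S$ on an interval.
\item Some nondegenerate local minimum of $H$ and some nondegenerate local minimum of $H'$ have the same Rayleigh--Schr\"odinger series $E_n$ for all $n$.
\end{enumerate}
Then $\wh H$ and $\wh{H'}$ have the same density of states and the same spectrum for every $\hbar>0$.
\end{thm}

\begin{proof}
Since $H$ has closed orbits, its group $\Lambda$ is a lattice of rank two. The map $z\mapsto w$ of \S\ref{sec:proof} is then a covering $\rr^2\to\TT$. It pulls $\omega$ back to a constant multiple of $dx\wedge d\xi$. So $dt$ is a constant multiple of $\omega/dh$ on each orbit.

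Let $\gamma$ be the image of $\gamma_E$ in $X_E$, multiplied by this constant. Then \eqref{eq:S} reads $dS_j/dE=\Pi_\gamma(\bP_j)$. For odd $j$ both sides are zero. The function $\Pi_\gamma(1)$ is the period of the motion, so it does not vanish. In the first case, Theorem \ref{thm:per} gives $\langle\bP_j\rangle_r=\langle\bP'_j\rangle_r$ for all $j$ and $r$. By \eqref{eq:dos}, these are the Taylor coefficients of the entire functions \eqref{eq:mom}. The conclusion follows.

In the second case, take the small orbits around each minimum. By the Morse lemma, the $S_j$ extend analytically to the energy of the minimum. The Bohr--Sommerfeld rule is valid down to that energy \cite{HR2,CGLRR}. Thus $E_n=\Psi\big(2\pi\hbar(n+\frac12),\hbar\big)$, where the formal series $\Psi(\cdot,\hbar)$ is the inverse of $S$.

Each homogeneous part of $\Psi$ is determined by its values at the points $(2\pi(n+\frac12),1)$. So the two symbols have the same $\Psi$. Their functions $S_j$ then have the same Taylor series, and we are in the first case.
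\end{proof}

For the symbols of \S\ref{sec:even}, the second case has an explicit form. The moment \eqref{eq:mom} is a Laurent polynomial $m_r(q)$ over $R$. If $M=p^s$ exceeds $r\max_{k\in F}|k|$, then $\trace H_\zeta^r=M\,m_r(\zeta)$. Theorem \ref{thm:padic} gives
\[
m_r(\zeta)=\frac1M\sum_{n=0}^{M-1}E_n(\zeta)^r .
\]
For an embedding $R\to\cO$, these infinitely many values determine $m_r$. They therefore determine $\mu_\hbar$ for every $\hbar>0$.

\appendix

\section{A lemma on volumes.}\label{app:vol}

\begin{lem}\label{lem:vol}
Every admissible Laurent polynomial satisfies \eqref{eq:vol}.
\end{lem}

\begin{proof}
Write $w=e^{t+i\theta}$. Let $A(t)$ be the largest modulus of a Fourier coefficient of $\theta\mapsto h(e^{t+i\theta})$. Admissibility gives positive constants with
\[
C^{-1}e^{c|t|}\le A(t)\le Ce^{C|t|}.
\]
The upper bound shows that $\{|h|\le\rho\}$ contains a set of the form $|t|\le c'\log\rho$. This gives the lower bound for $v$.

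For the other bound, we claim that there is a $D\ge1$ such that
\begin{equation}\label{eq:sub}
\operatorname{meas}\{\theta:|h(e^{t+i\theta})|\le\eta A(t)\}\le C\eta^{1/D}\qquad\text{for all $t$ and all }\eta>0.
\end{equation}
Choose an integer vector $e$ such that the numbers $k\cdot e$ are distinct for the exponents $k$ of $h$. Restrict $h$ to a closed line $\theta_0+se$. Up to a power of $y=e^{is}$, we get a polynomial $g(y)$ of a fixed degree $D$ whose largest coefficient has modulus $A(t)$. Write
\[
g(y)=B\prod_{j=1}^D\frac{y-y_j}{\max(1,|y_j|)} .
\]
Then $A(t)\le2^D|B|$. If $|g(y)|\le\eta A(t)$, one of the $D$ factors has modulus at most $2\eta^{1/D}$. This confines $y$ to a subset of the unit circle of measure $O(\eta^{1/D})$. Averaging over $\theta_0$ proves \eqref{eq:sub}. Finally,
\[
v(\rho)\le C\int_{\rr^d}\min\Big(1,\big(\rho\,e^{-c|t|}\big)^{1/D}\Big)\,dt=O\big((\log\rho)^d\big).\qedhere
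\]
\end{proof}

\section{Harper's operator at order 3.}

For $H=-2\cos x-2\cos\xi$ we have $R=\zz[\frac12,i]$, so Theorem \ref{thm:padic} applies to every odd prime. With $s=2n+1$, the perturbation series is \cite[(3.2)]{DGHS}
\[
E_n=-4+s\hbar-\frac{s^2+1}{16}\,\hbar^2+\frac{s(s^2+3)}{768}\,\hbar^3+\cdots
\]
In the variable $\eps$ it becomes
\[
E_n=-4+2is\,\eps+\Big(\frac{s^2+1}4-is\Big)\eps^2+\Big(\frac{is(61-s^2)}{96}-\frac{s^2+1}4\Big)\eps^3+\cdots
\]
The factor $3$ in the denominator cancels, since $3$ divides $s(61-s^2)$.

Take $M=3$, so that $\eps^2=-3\zeta$. For $n=0,1,2$ the series gives, modulo $\eps^4$,
\[
E_0(\zeta)\equiv-1+i(\zeta-\zeta^2),\qquad E_1(\zeta)\equiv2,\qquad E_2(\zeta)\equiv-1-i(\zeta-\zeta^2).
\]
The square of $i(\zeta-\zeta^2)$ is $3$. A direct calculation gives $\det(E-H_\zeta)=(E-2)\big((E+1)^2-3\big)$, in agreement with \eqref{eq:padic}.

\begin{thebibliography}{99}
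\bibitem{CGLRR} M. Cargo, A. Gracia-Saz, R. G. Littlejohn, M. W. Reinsch and P. de M. Rios, \emph{Quantum normal forms, Moyal star product and Bohr--Sommerfeld approximation}, J. Phys. A \textbf{38} (2005), 1977--2004.
\bibitem{CCGGK} T. Coates, A. Corti, S. Galkin, V. Golyshev and A. Kasprzyk, \emph{Mirror symmetry and Fano manifolds}, arXiv:1212.1722.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to all orders}, Ann. Henri Poincar\'e \textbf{6} (2005), 925--936.
\bibitem{DDP} E. Delabaere, H. Dillinger and F. Pham, \emph{Exact semiclassical expansions for one-dimensional quantum oscillators}, J. Math. Phys. \textbf{38} (1997), 6126--6184.
\bibitem{Del} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.
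\bibitem{DGHS} Z. Duan, J. Gu, Y. Hatsuda and T. Sulejmanpasic, \emph{Instantons in the Hofstadter butterfly: difference equation, resurgence and quantum mirror curves}, JHEP \textbf{01} (2019), 079.
\bibitem{DvdK} J. J. Duistermaat and W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. \textbf{9} (1998), 221--231.
\bibitem{GKT} D. Gieseker, H. Kn\"orrer and E. Trubowitz, \emph{The geometry of algebraic Fermi curves}, Academic Press, 1993.
\bibitem{GKS} V. Golyshev, M. Kerr and T. Sasaki, \emph{Ap\'ery extensions}, arXiv:2009.14762.
\bibitem{GS} A. Gracia-Saz, \emph{The symbol of a function of an operator}, arXiv preprint, November 2004.
\bibitem{GX} J. Gu and Z. Xu, \emph{Towards full instanton trans-series in Hofstadter's butterfly}, arXiv:2406.18098.
\bibitem{GH} V. Guillemin and H. Hezari, \emph{A Fulling--Kuchment theorem for the 1D harmonic oscillator}, Inverse Problems \textbf{28} (2012), 045009.
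\bibitem{GU} V. Guillemin and A. Uribe, \emph{Some inverse spectral results for semi-classical Schr\"odinger operators}, Math. Res. Lett. \textbf{14} (2007), 623--632.
\bibitem{Hab} K. Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. RIMS \textbf{40} (2004), 1127--1146.
\bibitem{HR} B. Helffer and D. Robert, \emph{Calcul fonctionnel par la transformation de Mellin et op\'erateurs admissibles}, J. Funct. Anal. \textbf{53} (1983), 246--268.
\bibitem{HR2} B. Helffer and D. Robert, \emph{Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 291--331.
\bibitem{Hez} H. Hezari, \emph{Inverse spectral problems for Schr\"odinger operators}, Comm. Math. Phys. \textbf{288} (2009), 1061--1088.
\bibitem{IH} L. Infeld and T. E. Hull, \emph{The factorization method}, Rev. Mod. Phys. \textbf{23} (1951), 21--68.
\bibitem{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.
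\bibitem{KO1} M. Kontsevich and A. Odesskii, \emph{$p$-Determinants and monodromy of differential operators}, arXiv:2009.12159.
\bibitem{KO2} M. Kontsevich and A. Odesskii, \emph{Explicit formulas for arithmetic support of differential and difference operators}, arXiv:2505.12480.
\bibitem{Roz} L. Rozansky, \emph{On $p$-adic properties of the Witten--Reshetikhin--Turaev invariant}, preprint, 1998.
\bibitem{V} A. Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e A \textbf{39} (1983), 211--338.
\bibitem{W} M. West, \emph{A pair of non-isometric potentials with the same semiclassical invariants}, arXiv:2303.01025.
\end{thebibliography}

\end{document}
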